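\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\D{C_1^+(H)}
\newcommand\tr{\operatorname{tr}}
\newcommand\hH{\widehat H}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\cl{{\sharp\sharp}}
\newcommand\cI{\mathcal I}
\newcommand\cM{\mathcal M}

\begin{document}
\title{One distance determines the symmetries of quantum states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a complex Hilbert space of dimension at least three. Fix
a value of the Bures metric, or of the trace-norm metric, strictly
between zero and the diameter of the space of all states on $H$. We
determine the bijections of this space which preserve that one value
in both directions. Neither continuity nor linearity is assumed. In
infinite dimensions these maps are exactly the unitary and
antiunitary conjugations. In finite dimensions the same holds
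outside an explicit set of highly mixed states, on which we describe
the remaining freedom.
\end{abstract}
\maketitle

\section{Introduction and Statements of the Results}

A basic question in the foundations of quantum mechanics is how much
of the structure of the state space a transformation must respect in
order to be a symmetry. Wigner's theorem says that the transition
probabilities between pure states suffice. For the space of all
states, mixed ones included, Uhlmann asked the corresponding question
about the Bures metric. Moln\'ar and Timmermann \cite{MT} answered
it: the bijective isometries for the Bures metric, and also for the
trace-norm metric, are the conjugations by unitary or antiunitary
operators. Their trace-norm theorem was extended to von Neumann
algebras by Mori \cite{Mor}, and the stability of their results was
recently studied by Looi \cite{Loo}. In these works the hypothesis
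concerns the distance of every pair of states.

For pure states much less is needed. Uhlhorn \cite{Uhn} showed that
orthogonality suffices in dimension at least three. Li, Plevnik and
\v Semrl \cite{LPS} took up the problem of replacing orthogonality by
any one fixed transition probability. It was solved by Geh\'er
\cite{Geh} for values at least $1/2$, and by Geh\'er and Mori
\cite{GM} for the other values. This is the pure state case of
Aleksandrov's problem, whether one preserved distance forces an
isometry, whose prototype is the theorem of Beckman and Quarles
\cite{BQ} on Euclidean spaces (see also \cite{MR}).

In this paper we solve the problem for bijections of the space of all
states, for both metrics and for every distance strictly between zero
and the diameter. The theorem on pure states does not apply directly,
since nothing in the hypothesis says which states are pure. Moreover,
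the state space is not homogeneous, and its boundedness rules out
arguments based on multiples of the preserved distance.

We fix some notation. Let $H$ be a complex Hilbert space, not
necessarily separable. We write $\D$ for the cone of positive
trace-class operators and $S(H)$ for the set of states, that is, its
elements of trace 1. The pure state determined by a nonzero vector
$v$ is $P_v$. For $A,B\in\D$ the fidelity and the two metrics are
\begin{gather*}
F(A,B)=\tr(A^{1/2}BA^{1/2})^{1/2},\\
d_b(A,B)=(\tr A+\tr B-2F(A,B))^{1/2},\qquad d_1(A,B)=\|A-B\|_1 .
\end{gather*}
The diameter of $S(H)$ is $\sqrt2$ for $d_b$ and $2$ for $d_1$. Given
one of these metrics $d$ and a number $\varrho$, we consider two
conditions on a map $\phi:S(H)\to S(H)$:
\begin{align}
d(A,B)=\varrho&\iff d(\phi(A),\phi(B))=\varrho
   &&(A,B\in S(H)),\label{E:eq}\\
d(A,B)\geq\varrho&\iff d(\phi(A),\phi(B))\geq\varrho
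   &&(A,B\in S(H)).\label{E:geq}
\end{align}
We state the results separately for the two metrics, first in
infinite and then in finite dimensions. No regularity of $\phi$ is
assumed in any of them.

\begin{theorem}\label{T:1}
Let $\dim H=\infty$, $d=d_b$ and $0<\varrho<\sqrt2$. If a bijection
$\phi$ of $S(H)$ satisfies \eqref{E:eq} or \eqref{E:geq}, then for
some unitary or antiunitary operator $U$ on $H$ and all $A\in S(H)$,
\begin{equation}\label{E:wig}
\phi(A)=UAU^* .
\end{equation}
\end{theorem}

\begin{theorem}\label{T:2}
Let $\dim H=\infty$, $d=d_1$ and $0<\varrho<2$. Every bijection of
$S(H)$ which satisfies \eqref{E:eq} or \eqref{E:geq} has the form
\eqref{E:wig}.
\end{theorem}

For $d_1$, condition \eqref{E:geq} says that $\phi$ preserves the
pairs of equally likely states which one measurement can tell apart
with error probability at most $(2-\varrho)/4$. Thus
Theorem~\ref{T:2} contains a form of Uhlhorn's theorem for mixed
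states, at any prescribed nontrivial level of error.

In finite dimensions a highly mixed state may be closer than
$\varrho$ to every state, and then \eqref{E:eq} cannot determine its
image. Such states and their limits are the only exceptions. We write
$\lambda_{\min}(A)$ for the least eigenvalue of $A$.

\begin{theorem}\label{T:3}
Let $3\leq\dim H=n<\infty$, $d=d_b$, $0<\varrho<\sqrt2$, and put
$c=(1-\varrho^2/2)^2$. A bijection $\phi$ of $S(H)$ satisfies
\eqref{E:eq} if and only if there is a unitary or antiunitary
operator $U$ on $H$ such that
\begin{equation}\label{E:fin}
\begin{aligned}
\phi(A)&=UAU^* &&\text{if }\lambda_{\min}(A)<c,\\
\ker(\phi(A)-cI)&=U\ker(A-cI) &&\text{if }\lambda_{\min}(A)\geq c.
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{T:4}
Let $3\leq\dim H=n<\infty$, $d=d_1$, $0<\varrho<2$, and put
$c=1-\varrho/2$. A bijection of $S(H)$ satisfies \eqref{E:eq} if and
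only if it has the form \eqref{E:fin}.
\end{theorem}

Hence in dimension $n$ condition \eqref{E:eq} forces \eqref{E:wig} on
all of $S(H)$ exactly when $c\geq1/n$, that is, when $\varrho$ is at
most the distance from $I/n$ to a pure state.

The diameter has to be excluded, in contrast with Uhlhorn's theorem:
every permutation of the states which leaves their supports unchanged
preserves orthogonality. Theorem~\ref{T:3} also fails for $n=2$ and
$c=1/2$, where one may interchange two orthogonal pure states and fix
all other states (compare \cite{Geh}). We do not treat dimension two
further, nor maps of the cone $\D$.

\section{Proofs}

We first show that $\phi$ is automatically continuous away from the
exceptional states. In infinite dimensions we then study limits of
balls whose centers lose mass at infinity. In finite dimensions we
recognize the pure states by the topological singularities which
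spheres have at them. We use two earlier rigidity theorems.
\begin{itemize}
\item Every bijective $d_b$-isometry of $S(H)$ has the form
\eqref{E:wig} \cite[Theorem 2]{MT}.
\item If $\dim H\geq3$ and $0<a<1$, every bijection of the pure states
which preserves the relation $\tr PQ=a$ in both directions has the
form \eqref{E:wig} \cite{Geh,GM}. We call this the Geh\'er--Mori
theorem.
\end{itemize}

To handle the two metrics together, for $A,B\in\D$ we put
\[
s(A,B)=\begin{cases}
F(A,B)^2&\text{in the Bures case},\\
\tr A-\tr(A-B)_+&\text{in the trace case}.
\end{cases}
\]
Define $c\in(0,1)$ as in Theorems \ref{T:3} and \ref{T:4}, and put
$r=1-c$ and $S=S(H)$. For states, $d=\varrho$ means $s=c$, and
$d<\varrho$ means $s>c$.

The function $s$ is symmetric and uniformly continuous on bounded
sets, and it is concave and increasing in each variable. (For $F^2$
the last two properties follow from Alberti's formula
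$F(A,B)^2=\inf_{G}\tr AG\,\tr BG^{-1}$, where $G$ is positive and
invertible \cite{Alb}.) On states, $s(A,B)\to1$ if and only if
$\|A-B\|_1\to0$. Further, $s(A,0)=0$, and $s(A,B+Z)=s(A,B)$ if
$Z\geq0$ is orthogonal to $A$ and $B$. Finite rank approximation
gives
\begin{equation}\label{E:far}
s(A,B+tQ_k)\to s(A,B)\qquad(t\geq0)
\end{equation}
for any sequence of mutually orthogonal pure states $Q_k$.

For self-adjoint trace-class $W$ we have
$\tr W_+=\max_{0\leq M\leq I}\tr MW$. We call a maximizer $M$
\emph{optimal} for $W$. It satisfies $MW=W_+$, so $MW=WM=M^2W$.

We write
\[
\Sigma(A)=\{B\in S:s(A,B)=c\},\qquad O(A)=\{B\in S:s(A,B)>c\},
\]
also when $A$ is not normalized or acts on a Hilbert space
$\hH\supset H$. The elements of $\Sigma(A)$ are the \emph{neighbors}
of $A$. The set $O(A)$ is open and convex, and by concavity its
closure contains $\Sigma(A)$ unless $O(A)$ is empty. A set
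\emph{crosses} $\Sigma(A)$ if $s(A,\cdot)-c$ takes both signs on it.
A state is a \emph{crossing point} of $A$ if each of its
neighborhoods crosses $\Sigma(A)$. By concavity, a segment whose
endpoints give opposite signs contains a crossing point.

As in \cite{Geh,GM}, we use the set $\cM^\sharp$ of common neighbors
of a set $\cM\subset S$. The set $\cM^\cl$ is closed and contains
$\cM$, and under \eqref{E:eq} we have $\phi(\cM^\cl)=\phi(\cM)^\cl$.

Finally, put $L_A=A-cI$ in the Bures case and $L_A=I-(A+rI)^{-1}$ in
the trace case. For $A\in S$,
\begin{equation}\label{E:L}
s(A,P_v)-c\quad\text{has the same sign as}\quad\ip{L_Av}{v}.
\end{equation}
In the trace case this holds because $P_v-A$ has at most one positive
eigenvalue, and, for $\|v\|=1$ and $t>0$, $P_v\leq A+tI$ is equivalent
to $\ip{(A+tI)^{-1}v}{v}\leq1$. A Hermitian form which vanishes on the
null cone of an indefinite Hermitian form is a real multiple of it.
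Hence, if $L_X$ is indefinite and all pure neighbors of $X$ are
neighbors of $Y$, then
\begin{equation}\label{E:prop}
L_Y=\lambda L_X\quad\text{for some }\lambda\in\mathbb R .
\end{equation}

\medskip
\emph{Until the end of the proof of Theorem~\ref{T:2}, $H$ is infinite
dimensional.} Our first lemma is a substitute for the compactness of
$S$.

\begin{lemma}\label{L:lim}
Let $Y_k\in S$ and let $\omega$ be a free ultrafilter on $\mathbb N$.
There is a state $Y$ on a Hilbert space $\hH\supset H$ such that
$\lim_\omega s(Y_k,T)=s(Y,T)$ for all $T\in\D$.
\end{lemma}

\begin{proof}
The sequence defines a positive operator $Y$ on the ultrapower of $H$.
Finite orthonormal systems in the ultrapower lift to orthonormal
systems in $H$, so $\tr Y\leq1$. Let $T$ have finite rank $m$. Then
$T^{1/2}Y_kT^{1/2}\to T^{1/2}YT^{1/2}$ along $\omega$. Also,
$\tr(T-Y_k)_+$ is the maximum of $\sum_i\ip{(T-Y_k)e_i}{e_i}$ over
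orthonormal systems with at most $m$ elements, so it tends to
$\tr(T-Y)_+$. This proves the formula for finite rank $T$, and uniform
continuity gives it for all $T$. Adding an orthogonal summand makes
$Y$ a state.
\end{proof}

We call $Y$ an \emph{$\omega$-limit} of the sequence. The next two
lemmas prepare the proof that $\phi$ maps certain segments to
relatively compact sets.

\begin{lemma}\label{L:gain}
Let $Y$ be a state, $T$ a positive trace-class operator, and $N$ a
projection with $TN=0$ and $\eta=\tr NY>0$. For $R=NYN/\eta$ and
$0\leq t\leq1$,
\[
s(Y,T+tR)\geq s(Y,T)+t\eta^2/36 .
\]
\end{lemma}

\begin{proof}
In the Bures case $s(Y,\cdot)$ is concave and homogeneous, hence
superadditive, and $s(Y,R)=\eta$. In the trace case let $E$ be a
projection optimal for $Y-T-tR$, and put $\gamma=\tr ER$. Then
\[
\tr(Y-T-tR)_+=\tr E(Y-T)-t\gamma,
\]
which settles the case $\gamma\geq\eta^2/36$. Otherwise let
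$M=N+N^\perp EN^\perp$. We have $\tr MT=\tr ET$ and, by the
Cauchy--Schwarz inequality,
\[
\tr(M-E)Y=\eta-\eta\gamma-2\operatorname{Re}\tr ENYN^\perp
\geq\eta-3\sqrt\gamma\geq\eta/2 .
\]
So $\tr(Y-T)_+\geq\tr E(Y-T)+\eta/2$, which suffices.
\end{proof}

For $T\in\D$ with $\tr T=c$, put
\[
V_T=\{B\in S:B\geq T\}=T+rS.
\]
In the trace case $s(T,B)\leq c$ for $B\in S$, with equality exactly
on $V_T$.

\begin{lemma}\label{L:deg}
Let $Y\in S(\hH)$. Suppose that $O(Y)$ is empty and $\Sigma(Y)$ has at
least two elements. Then we are in the trace case, and there is
$T\in\D$ with $\tr T=c$ and $s(Y,\cdot)=s(T,\cdot)$ on $\D$. In
particular, $\Sigma(Y)=V_T$ and $s(Y,T)=c$.
\end{lemma}

\begin{proof}
In the Bures case $s(Y,\cdot)$ has a unique maximizer on $S$, namely
the normalized compression of $Y$ to $H$. So this case does not occur.

In the trace case the minimax theorem, applied on the weak* compact
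set $\{0\leq M\leq I\}$, gives one $M$ with $\tr M(Y-B)\geq r$ for all
$B\in S$. Let $\mu$ be the norm of the compression of $M$ to $H$. Then
$\mu\leq\tr MY-r<1$. If $B\in\Sigma(Y)$, then $M$ is optimal for $Y-B$
and $\tr MB=\tr MY-r=\mu$. So the range of $B$ lies in the
$\mu$-eigenspace of that compression.

Let $W\neq0$ be the difference of two elements of $\Sigma(Y)$. By
optimality, $MW=WM=M^2W$. Thus $MW$ has range in $H$, whence
$MW=\mu W$ and $\mu^2=\mu$. Therefore $\mu=0$, and $M$ vanishes on
$H$. It follows that $M$ commutes with $Y$. The operator $T=(I-M)Y$ is
positive with trace $c$, and $T-B=-(Y-B)_-\leq0$ for $B\in\Sigma(Y)$.
So $T$ is supported in $H$, while $Y-T=YM$ is positive and vanishes on
$H$.
\end{proof}

\begin{lemma}\label{L:cpt}
Let $\phi$ be a bijection satisfying \eqref{E:eq}. If a segment
$\cI\subset S$ has at least two common neighbors, then $\phi(\cI)$ is
relatively compact.
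\end{lemma}

\begin{proof}
Otherwise there is a sequence $Y_k\in\phi(\cI)$ with no convergent
subsequence. We may assume that $\phi^{-1}(Y_k)$ moves strictly
monotonically along $\cI$, and that $Y_k$ has a weak* limit
$Y_\infty$. Weak* convergence of states to a state implies norm
convergence, so we can fix $0<\eta<1-\tr Y_\infty$.

A concave function which equals $c$ at three points is constant
between them. Hence, for $k_1<k_2<k_3<k_4$, every common neighbor of
$Y_{k_1},Y_{k_3},Y_{k_4}$ is a neighbor of $Y_{k_2}$. We shall
contradict this.

An $\omega$-limit $Y$ of the sequence has two neighbors. There is
$T\in\D$ with $\tr T<1$ and $s(Y,T)\geq c$: scale down an element of
$O(Y)$, or use Lemma~\ref{L:deg} if there is none. Fix
$t=(1-\tr T)/3$ and $\kappa=t\eta^2/36$. After scaling $T$ down and
truncating it, we may assume that it has finite rank and
$c-\kappa<s(Y,T)<c$. Passing to a subsequence, we find $\zeta>0$ with
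\[
c-\kappa+\zeta<s(Y_k,T)<c-\zeta\qquad\text{for all }k.
\]

Let $\epsilon>0$. Take a finite rank projection $E_0$ with $E_0T=T$
and $\tr E_0^\perp Y_\infty<\epsilon$. For $i=1,\dots,4$ choose first
a large index $k_i$, and then a large finite rank projection
$E_i=E_{i-1}+N_i$, so that $k_1<\dots<k_4$ and
\[
\tr(E_{i-1}-E_0)Y_{k_i}<\epsilon,\qquad \tr N_iY_{k_i}>\eta,\qquad
\tr E_i^\perp Y_{k_i}<\epsilon .
\]
Let $R_i$ be the normalization of $N_iY_{k_i}N_i$, and let $Q$ be a
pure state orthogonal to $E_4$. For $t_1,t_3,t_4\in[0,t]$ and $t_2=0$
consider the state
\[
A=T+\sum_it_iR_i+\Bigl(1-\tr T-\sum_it_i\Bigr)Q .
\]
The state $Y_{k_i}$ has mass less than $2\epsilon$ outside $E_0+N_i$.
So, for small $\epsilon$, uniform continuity shows that
$s(Y_{k_i},A)$ differs from $s(Y_{k_i},T+t_iR_i)$ by less than
$\zeta$. Thus $s(Y_{k_i},A)<c$ when $t_i=0$, and by
Lemma~\ref{L:gain}, $s(Y_{k_i},A)>c$ when $t_i=t$. The
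Poincar\'e--Miranda theorem gives $t_1,t_3,t_4$ for which $A$ is a
neighbor of $Y_{k_1},Y_{k_3},Y_{k_4}$. It is not a neighbor of
$Y_{k_2}$.
\end{proof}

We now construct families of states which locate their common
neighbors. Let $B\in S$ have finite dimensional range $K$, and let
$J:K\to H\ominus K$ be an isometry. For $0\leq\alpha\leq1$ and
$\beta=(1-\alpha^2)^{1/2}$ put $B(\alpha,J)=VBV^*$, where
$V=\alpha I+\beta J:K\to H$. If $K\oplus JK$ is identified with
$K\otimes\mathbb C^2$, then $B$ and $B(\alpha,J)$ become
$B\otimes P_{(1,0)}$ and $B\otimes P_{(\alpha,\beta)}$. Hence
\[
g(t,\alpha)=s(tB,B(\alpha,J))
\]
is a continuous function independent of $B$ and $J$. We have
$g(1,\alpha)=\alpha^2$ in the Bures case and $g(1,\alpha)=1-\beta$ in
the trace case. Let $\alpha_0\in(0,1)$ solve $g(1,\alpha_0)=c$.

If $C\in S(\hH)$ and the isometries $J_k$ have mutually orthogonal
ranges, then in the two cases, respectively,
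\begin{equation}\label{E:tilt}
\limsup_ks(C,B(\alpha,J_k))\leq
\begin{cases}
\alpha^2s(C,B),\\
1-\bigl(\beta^2+\frac14\alpha^2\|C-B\|_1^2\bigr)^{1/2}.
\end{cases}
\end{equation}
Indeed, up to an error tending to zero, $C$ is orthogonal to $J_kK$.
So we are comparing $C\otimes P_{(1,0)}$ with
$B\otimes P_{(\alpha,\beta)}$, and the first bound is clear. For the
second, choose Pauli matrices in which the two projections are
$\frac12(I\pm\beta\sigma_z+\alpha\sigma_x)$, and a self-adjoint
unitary $R$ with $R(C-B)=|C-B|$. For real $a,b$ with $a^2+b^2=1$, the
operator $aI\otimes\sigma_z+bR\otimes\sigma_x$ is unitary. Its trace
against the difference of the two states is
$2a\beta+b\alpha\|C-B\|_1$. Maximizing over $a,b$ proves
\eqref{E:tilt}. We use the following consequence.

\smallskip
\noindent(T) \emph{For every $\epsilon>0$ there is $\gamma>0$,
independent of $B$ and $C$, such that if $|\alpha-\alpha_0|<\gamma$
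and $s(C,B(\alpha,J_k))\geq c$ for all $k$, then
$\|C-B\|_1<\epsilon$.}

\begin{lemma}\label{L:id}
Let $Y\in S(\hH)$ and $Z\in S$. Each of the following implies $Y=Z$:
\begin{itemize}
\item[(a)] $s(Y,\cdot)\geq c$ on $O(Z)$;
\item[(b)] $O(Y)\neq\emptyset$, and all crossing points of $Y$ lie in
$\Sigma(Z)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $\alpha$ slightly larger than $\alpha_0$. For every finite rank
$B$ close enough to $Z$, all the states $B(\alpha,J)$ lie in $O(Z)$.
By (T), $\|Y-Z\|_1\leq\epsilon$, and $\epsilon$ is arbitrary.

(b) Suppose first that $O(Y)$ misses $O(Z)$. Being open, it then
misses $\Sigma(Z)$ too. Take $B\in O(Y)$, so $s(Z,B)<c$. By
\eqref{E:far} there is a pure state $Q$ with $s(Y,Q)<c$ and
$s(Z,B+Q)<c$. The segment $[B,Q]$ contains a crossing point of $Y$ but
no neighbor of $Z$, a contradiction.

So there is $B\in O(Y)\cap O(Z)$. If some $C\in O(Z)$ had $s(Y,C)<c$,
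the segment $[B,C]\subset O(Z)$ would contain a crossing point of $Y$.
Thus (a) applies.
\end{proof}

\begin{lemma}\label{L:seg}
Let $B$ be a crossing point of $Y\in S(\hH)$. For every neighborhood
of $B$ there is a segment $\cI$ which crosses $\Sigma(Y)$, has at least
two common neighbors, and for which $\cI^\cl$ lies in that
neighborhood.
\end{lemma}

\begin{proof}
Choose states $B_\pm$ near $B$, supported in one finite dimensional
subspace $K$, with $s(Y,B_-)<c<s(Y,B_+)$. The compression of $Y$ to
$H$ is nonzero. So, after a small rotation of $K$ and $B_\pm$, there
is a pure state $Q_1\in S$ orthogonal to $K$ with $\tr YQ_1>0$. For
small $\delta>0$ and $C\in[B_-,B_+]$, Lemma~\ref{L:gain} gives
\[
s(Y,(1-\delta)C)<s(Y,(1-\delta)C+\delta Q_1).
\]
By the intermediate value theorem we can choose $C$ so that the mean
of these two numbers is $c$. By \eqref{E:far} there is a pure state
$Q_2$ orthogonal to $K$ with $s(Y,(1-\delta)C+\delta Q_2)<c$. Hence
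$\cI=(1-\delta)C+\delta[Q_1,Q_2]$ crosses $\Sigma(Y)$.

The equation $g(1-\delta,\alpha)=c$ has a solution $\alpha$ which tends
to $\alpha_0$ as $\delta\to0$. All states $C(\alpha,J)$ for which the
range of $J$ is orthogonal to $Q_1$ and $Q_2$ belong to $\cI^\sharp$.
By (T), $\cI^\cl$ is as close to $C$ as we wish.
\end{proof}

We can now prove automatic continuity.

\begin{lemma}\label{L:cont}
A bijection $\phi$ of $S$ satisfying one of \eqref{E:eq} and
\eqref{E:geq} is a homeomorphism and satisfies both.
\end{lemma}

\begin{proof}
For a homeomorphism the two conditions are equivalent, because
$\Sigma(A)$ is the boundary of $O(A)$ in $S$, and $O(A)$ is the
component of $A$ in $S\setminus\Sigma(A)$. By symmetry it suffices to
prove that $\phi$ is continuous. Let $X_k\to X$, and let $Y$ be an
$\omega$-limit of $\phi(X_k)$ for an arbitrary $\omega$. It is enough
to show $Y=\phi(X)$, for then $\lim_\omega s(\phi(X_k),\phi(X))=1$.

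Assume \eqref{E:geq}. Each $B\in O(X)$ lies in $O(X_k)$ for large $k$,
so $s(Y,\phi(B))\geq c$. Lemma~\ref{L:id}(a) gives $Y=\phi(X)$.

From now on assume \eqref{E:eq}. We claim that
\begin{equation}\label{E:claim}
O(Y)\neq\emptyset\quad\Longrightarrow\quad Y=\phi(X).
\end{equation}
Let $B$ be a crossing point of $Y$ and take $\cI$ from
Lemma~\ref{L:seg}. For $\omega$-almost all $k$ there is
$W_k\in\cI\cap\Sigma(\phi(X_k))$. By Lemma~\ref{L:cpt} for
$\phi^{-1}$, the states $\phi^{-1}(W_k)$ converge in norm along
$\omega$ to some $W\in\Sigma(X)\cap\phi^{-1}(\cI)^\cl$. Hence
$\phi(W)\in\Sigma(\phi(X))\cap\cI^\cl$. Since $\cI^\cl$ is arbitrarily
close to $B$, we get $B\in\Sigma(\phi(X))$, and Lemma~\ref{L:id}(b)
proves the claim.

In the Bures case we run this argument in the other direction. The
state $X$ has two distinct crossing points, on the segments joining it
to two distant pure states. Near them choose segments $\cI_1,\cI_2$
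crossing $\Sigma(X)$ as in Lemma~\ref{L:seg}, with $\cI_1^\cl$ and
$\cI_2^\cl$ disjoint. By Lemma~\ref{L:cpt}, $\Sigma(Y)$ meets both sets
$\phi(\cI_j^\cl)$. So $O(Y)\neq\emptyset$ by Lemma~\ref{L:deg}, and we
are done.

In the trace case, \eqref{E:claim} shows that $\phi$ has closed graph,
since $O(Y)\neq\emptyset$ for $Y\in S$. Call a segment $[C,C']$
\emph{thin} if $\ker(C'-C)$ is infinite dimensional. For such a
segment choose a unit vector $e$ in this kernel with $b=\ip{Ce}{e}$
small. Put $\theta=r/(1-b)\geq r$ and
\[
A=C+rP_e-\theta P_e^\perp CP_e^\perp .
\]
Then $\tr A=1$. The Schur complement criterion gives $A\geq0$ when
$(1-\theta)(b+r)\geq b$, which holds for small $b$. For $0\leq t\leq r$,
\[
A-\bigl(C+t(C'-C)\bigr)
=rP_e-P_e^\perp\bigl((\theta-t)C+tC'\bigr)P_e^\perp
\]
has positive part $rP_e$. So $A$ is a common neighbor of the segment
$[C,C+r(C'-C)]$. Letting $e$ run through an orthonormal sequence gives
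infinitely many such $A$. By Lemma~\ref{L:cpt} and the closed graph
property, $\phi$ is continuous on this subsegment. We may take for $C$
any point of a thin segment and for $C'$ either endpoint. Hence $\phi$
is continuous on every thin segment.

Any two finite rank states are joined by a thin segment. A state of
infinite rank is joined to a finite rank state by two arbitrarily
short thin segments: in a far tail of its spectral decomposition, move
first the odd and then the even numbered eigenvalues onto the first
eigenvector. So every $B\in O(A)$ is joined to $A$ inside $O(A)$ by a
path of thin segments. Its image is a continuous path from $\phi(A)$
avoiding $\Sigma(\phi(A))$, whence $\phi(B)\in O(\phi(A))$. The same
holds for $\phi^{-1}$. Thus \eqref{E:geq} holds, and that case has been
settled.
\end{proof}

For Theorem~\ref{T:1} we produce smaller and smaller distances which
$\phi$ does not increase. A descent to small distances was used for
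pure states in \cite{Geh}. Here it comes from weak* limits, and it
works for every $\varrho$.

\begin{proof}[Proof of Theorem~\ref{T:1}]
We use the Bures angle $\vartheta=\arccos F$ on $S$. By Uhlmann's
description of $F$ as the maximal overlap of purifications \cite{Uhl},
it is a geodesic metric. Put $\tau=\arccos\sqrt c$. For
$0\leq a\leq\tau$ define $a^*\in[0,\tau]$ by
$\cos a\cos a^*=\cos\tau$. Let
\[
\mathcal D=\{T\in\D:c<\tr T\leq1\}.
\]
Each $T\in\mathcal D$ is $(\cos^2\theta)X$ with $X\in S$ and
$\theta=\theta(T)\in[0,\tau)$, and $O(T)$ is the open $\vartheta$-ball
of radius $\theta^*$ about $X$. This ball determines $T$. Indeed, if two
such balls coincide, Lemma~\ref{L:id}(a), used for the larger radius,
shows that their centers agree, and then so do their radii. Note also
that for every $T\in\D$ the set $O(T)$ is the interior of
$\{s(T,\cdot)\geq c\}$. This is because
$s(T,(1-\delta)B+\delta Q_k)\to(1-\delta)s(T,B)$ by \eqref{E:far}.

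Every $T\in\mathcal D$ is the weak* limit of a sequence of states
$Y_k$, and for any such sequence $s(Y_k,\cdot)\to s(T,\cdot)$
pointwise on $\D$. Let $T'$ be the weak* limit of a subsequence of
$\phi(Y_k)$. By Lemma~\ref{L:cont}, $s(T',\cdot)\geq c$ on the open set
$\phi(O(T))$, and $s(T,\cdot)\geq c$ on the open set
$\phi^{-1}(O(T'))$. Hence $\phi(O(T))=O(T')$. So $T'\in\mathcal D$, and
$T'$ depends only on $T$. Arguing likewise for $\phi^{-1}$, we obtain a
bijection $\Phi$ of $\mathcal D$ such that $\phi(O(T))=O(\Phi(T))$ and
\[
Y_k\to T\ \text{weak*}\iff\phi(Y_k)\to\Phi(T)\ \text{weak*}.
\]

The map $\Phi$ preserves two relations in both directions. The first
is $s(T,T')>c$, since it holds exactly when every sequence of states
converging weak* to $T$ is eventually in $O(T')$. (If $s(T,T')\leq c$,
complete $(1-1/k)T$ to a state by adding distant mass.) The second,
written $T\approx T'$, is that $s(Y_k,Y_k')>c$ eventually, whenever
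states $Y_k,Y_k'$ converge weak* to $T,T'$. With $\theta=\theta(T)$ and
$\theta'=\theta(T')$, we claim that
\begin{equation}\label{E:approx}
T\approx T'\ \Longrightarrow\ \theta+\theta'<\tau,
\end{equation}
and that the converse holds if $T$ and $T'$ are proportional.

Let $X,X'$ be the normalizations of $T,T'$. The converse follows from
the triangle inequality, as $\vartheta(Y_k,X)\to\theta$ and
$\vartheta(Y_k',X')\to\theta'$. Now suppose $\theta+\theta'\geq\tau$.
For large $k$ there are unit vectors $u_k,u_k'\in\mathbb R^3$ with
first coordinates $\cos(\theta+1/k)$ and $\cos\theta'$ such that
$0\leq\ip{u_k}{u_k'}<\cos\tau$. Choose states $X_k\to X$ and
$X_k'\to X'$ supported in a finite dimensional space $K_k$. Embed
$K_k\otimes\mathbb C^3$ in $H$ so that the first copy is $K_k$ itself
and the other copies, for all $k$, are mutually orthogonal. The states
$X_k\otimes P_{u_k}$ and $X_k'\otimes P_{u_k'}$ converge weak* to $T$
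and $T'$, and their fidelity is less than $\cos\tau$. This proves
\eqref{E:approx}.

Call $a\in(0,\tau)$ \emph{stable} if $\Phi$ maps
$\mathcal D_a=\{T:\theta(T)<a\}$ onto itself. The number $\tau/2$ is
stable, since $\mathcal D_{\tau/2}=\{T:T\approx T\}$. Moreover,
\begin{align*}
\mathcal D_{\tau-a}&=\{T':T\approx T'
   \text{ for some }T\in\mathcal D\setminus\mathcal D_a\},\\
\mathcal D_{a^*}&=\{T':s(T,T')>c
   \text{ for some }T\in\mathcal D\setminus\mathcal D_a\}.
\end{align*}
So if $a$ is stable, then so is $(\tau-a)^*$. Since
$\cos a\cos(\tau-a)>\cos\tau$, we have $a<(\tau-a)^*<\tau$. Iterating
this continuous map gives stable numbers $a_j\to\tau$. Put
$\epsilon_j=a_j^*$, so that $\epsilon_j\to0$.

An open ball of radius $\epsilon_j$ is $O(T)$ for some $T$ with
$\theta(T)=a_j$. Its image is an open ball of radius at most
$\epsilon_j$, because $\theta(\Phi(T))\geq a_j$. Using midpoints, we
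see that $\vartheta(A,B)<2\epsilon_j$ implies
$\vartheta(\phi(A),\phi(B))<2\epsilon_j$. Subdividing a geodesic gives
\[
\vartheta(\phi(A),\phi(B))\leq\vartheta(A,B)+2\epsilon_j
\qquad(A,B\in S).
\]
Hence $\phi$ is nonexpansive, and so is $\phi^{-1}$. Thus $\phi$ is a
Bures isometry, and \cite[Theorem 2]{MT} applies.
\end{proof}

For the trace-norm, the sets $V_T$ take the place of the small balls.

\begin{proof}[Proof of Theorem~\ref{T:2}]
By Lemma~\ref{L:cont}, $\phi$ is a homeomorphism which preserves the
sign of $s-c$. Let $\tr T=c$ and $Y_k=T+rQ_k$, where the $Q_k$ are
mutually orthogonal pure states. If $B\in V_T$, then $s(Y_k,B)\geq c$.
If $B\notin V_T$, then $s(Y_k,B)\to s(T,B)<c$. The complement of $V_T$
is dense, since it contains the finite rank states whose range does
not contain that of $T$. So an $\omega$-limit $Y$ of $\phi(Y_k)$
satisfies $s(Y,\cdot)\leq c$ on $S$, with equality on $\phi(V_T)$. By
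Lemma~\ref{L:deg}, $\phi(V_T)\subset V_{T'}$ for some $T'$. Similarly
$\phi^{-1}(V_{T'})\subset V_{T''}$. Then $T''\leq T+rQ_k$ for all $k$,
so $T''\leq T$, and $T''=T$ because the traces agree. Hence
$\phi(V_T)=V_{T'}$, and $\phi$ permutes the sets $V_T$.

A state is pure if and only if it lies in exactly one $V_T$. So $\phi$
permutes the pure states, and by the Geh\'er--Mori theorem we may
assume that it fixes them. If the operator norm $\|A\|$ exceeds $c$,
then $L_A$ is indefinite, and $L_{\phi(A)}=\lambda L_A$ by
\eqref{E:prop}. Both $L_A$ and $L_{\phi(A)}$ are compact perturbations
of $(1-1/r)I$. So $\lambda=1$ and $\phi(A)=A$.

Suppose that $0<t\leq c$ and that $\phi$ fixes all states of norm
greater than $t$. We show that it fixes all states of norm greater
than $t-r$. Finitely many such steps complete the proof.

Let $\tr T=c$, $\|T\|>t-r$ and $\phi(V_T)=V_{T'}$. The convex sets
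$V_T$ and $V_{T'}$ agree inside the open set $\{\|A\|>t\}$, so they have
the same extreme points there. Hence, for $p$ in a nonempty open set of
vectors, $T+rP_p=T'+rP_{p'}$ for some $p'$. If $T\neq T'$, all these
$p$ would lie in the two-dimensional range of $T'-T$, which is absurd.
Thus $\phi(V_T)=V_T$.

Now let $t-r<\|A\|\leq t$ and $A'=\phi(A)$, so $\|A'\|\leq t$. Let $v$
be a unit vector with $\ip{Av}{v}>\max(t-r,0)$. The operator
$R=AP_vA/\ip{Av}{v}$ satisfies $0\leq R\leq A$, $Rv=Av$ and
$\tr R\leq\|A\|\leq c$. So some $T\in[R,A]$ has trace $c$. Then $Tv=Av$,
and in particular $\|T\|>t-r$. From $T\leq A$ we get $T\leq A'$, whence
$\ip{Av}{v}\leq\ip{A'v}{v}$. The same argument for $\phi^{-1}$ gives
equality. As this holds on a nonempty open set of unit vectors,
$A'=A$.
\end{proof}

\emph{For the rest of the paper $3\leq\dim H=n<\infty$, and $\phi$ is a
bijection satisfying \eqref{E:eq}.} Put
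\[
\Omega=\{A\in S:\lambda_{\min}(A)<c\},\qquad
\Omega^\circ=\{A\in S:0<\lambda_{\min}(A)<c\}.
\]
The set $\Omega$ is open in $S$. The set $\Omega^\circ$ is convex or a
shell around $I/n$, so it is connected. If $A\notin\Omega$ and $B$ is
not pure, then $s(A,B)\geq s(cI,B)>c$. With \eqref{E:L} this gives
\begin{equation}\label{E:out}
\Sigma(A)=\{P_v:0\neq v\in\ker(A-cI)\}\qquad(A\notin\Omega).
\end{equation}

An invertible neighbor $B$ of a state $X$ is a crossing point of $X$,
as one sees by prolonging $[X,B]$. So, if $X_k\to X$, then $B$ is a
limit of neighbors of $X_k$. Near $B$ the set $\Sigma(X)$ is the
boundary of a convex body, hence a topological manifold of dimension
$n^2-2$.

We recall three facts about the fidelity. First, $\tr(\cdot)^{1/2}$ is
strictly concave. So if $F(X,\cdot)$ is affine on $[B,B']$, then the
compression of $B'-B$ to the range of $X$ is zero. Second, at an
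invertible $B$ the derivative of $F(X,\cdot)$ is
$W\mapsto\frac12\tr G_XW$, where
\[
G_X=B^{-1/2}(B^{1/2}XB^{1/2})^{1/2}B^{-1/2}
\]
(compare \cite{BJL}). This operator has the same range as $X$, and
$G_XBG_X=X$ and $\tr G_XB=F(X,B)$. Third, if $B$ is supported in a
two-dimensional subspace $K$ and $X_K$ is the compression of $X$ to
$K$, then, as in \cite{Hub},
\begin{equation}\label{E:qubit}
F(X,B)^2=\tr XB+2\sqrt{\det X_K}\sqrt{\det B_K}.
\end{equation}
The Bloch vector of $B$ and the number $2\sqrt{\det B_K}$ identify
$S(K)$ with a closed hemisphere in $\mathbb R^4$. On it
\eqref{E:qubit} is the restriction of an affine function, and Bures
spheres are round.

For a pure state $P$ let $\mathcal C_P=\{cP+rZ:Z\in S,\ ZP=0\}$. This
is a convex subset of $\Sigma(P)$ of dimension $(n-1)^2-1$.

\begin{lemma}\label{L:uniq}
\emph{(a)} If $\Sigma(X)$ contains a nonempty relatively open subset of
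$\mathcal C_P$, then either $X=P$, or we are in the trace case and
$\tr PX=1-2r$.

\emph{(b)} If $B$ is an invertible neighbor of $X$, and all neighbors
of $X$ near $B$ are neighbors of $Y$, then $X=Y$.
\end{lemma}

\begin{proof}
(a) Let $W$ run through the traceless self-adjoint operators with
$WP=0$. In the Bures case $\ip{Wv}{v}=0$ for all $W$ and all $v$ in the
range of $X$. As $n\geq3$, this gives $X=P$. In the trace case let $M$
be a projection optimal for $X-B$, where $B$ is an interior point of
the given set. Since $\tr M(X-B-W)\leq r$ for all small $W$, we have
$\tr MW=0$. So $M$ is optimal for all these $X-B-W$, and it commutes
with every $W$. Hence $M=P$ or $M=I-P$, which gives $\tr PX=1$ or
$\tr PX=1-2r$.

(b) In the Bures case $G_X$ is not scalar, and comparing tangent spaces
at $B$ gives $G_Y\in\operatorname{span}(G_X,I)$. For the inner product
$\operatorname{Re}\tr GBG'$, the operators $G_X,G_Y,I$ are unit vectors,
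and the first two have inner product $\sqrt c$ with $I$. So either
$G_Y=G_X$, whence $Y=X$, or $G_X+G_Y=2\sqrt c\,I$. In the latter case
the affine tangent functions of $F(X,\cdot)$ and $F(Y,\cdot)$ at $B$ add
up to $2\sqrt c$ on $S$. By concavity, both $F(X,\cdot)$ and $F(Y,\cdot)$
are then affine on $[B,B']$ for each common neighbor $B'$. So a manifold
of dimension $n^2-2$ lies in an affine space of dimension
$n^2-(\operatorname{rank}X)^2$. Thus $X$, and likewise $Y$, has rank
one. But then $G_X+G_Y$ has rank at most two, a contradiction.

In the trace case we may move $B$ slightly within $\Sigma(X)$ so that
$W=X-B$ is invertible. Then $\Sigma(X)$ is smooth at $B$. Its normal,
modulo $I$, is the positive spectral projection $E$ of $W$. If a
projection $M$ is optimal for $Y-B$, then $B'\mapsto\tr M(Y-B')$ has a
local maximum on $\Sigma(X)$ at $B$. So $M\in\operatorname{span}(E,I)$,
that is, $M=E$ or $M=I-E$. Hence $E$ commutes with $Y-B$, and therefore
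with $Y-X$. The same applies to $X-UWU^*$ in place of $B$, for all
unitaries $U$ near $I$. So $Y-X$ commutes with all these $UEU^*$. It is
therefore scalar, and so it is zero.
\end{proof}

The next lemma spreads a property from an open set to all of $\Omega$.

\begin{lemma}\label{L:spread}
Let $\mathcal G\subset\Omega$ have nonempty interior. Suppose that
$\mathcal G$ contains every state which has an invertible neighbor in
the interior of $\mathcal G$. Then $\mathcal G=\Omega$.
\end{lemma}

\begin{proof}
Having an invertible neighbor in a given open set is an open
condition. So a component of the neighbor graph on $\Omega^\circ$ is
open as soon as it has an interior point.

Each $X\in\Omega$ has a neighbor in $\Omega^\circ$. If $X$ is pure, take
an element of $\mathcal C_X$ with a small positive least eigenvalue.
Otherwise join $X$ to an invertible state $Z$ with $s(X,Z)<c$, which
exists by \eqref{E:L}. The neighbor on this segment is invertible, and
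it lies in $\Omega$ by \eqref{E:out}.

Now let $X\in\Omega^\circ$, and take $B\neq B'$ in a connected subset
$\Pi$ of $\Sigma(X)\cap\Omega^\circ$. By Lemma~\ref{L:uniq}(b), some
state near $X$ is a neighbor of $B$ but not of $B'$. It is a crossing
point of $B$. So $s(Z,B)-c$ and $s(Z,B')-c$ have opposite signs for all
$Z$ in a nonempty open subset of $\Omega^\circ$. Each such $Z$ has a
neighbor in $\Pi$, so it lies in the component of $X$. Thus all
components are open, and the graph on $\Omega^\circ$ is connected.

The interior of $\mathcal G$ meets $\Omega^\circ$ and contains all
neighbors of its invertible elements. So it contains $\Omega^\circ$,
and then $\Omega$.
\end{proof}

To find an open set to start from, call a neighbor $B$ of $X$
\emph{special} if it is supported in a two-dimensional subspace on
which the form of $L_X$ is indefinite, and has rank two in the Bures
case and rank one in the trace case.

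\begin{lemma}\label{L:seed}
There is a nonempty open set $\mathcal U\subset\Omega$ such that, if
$X\in\mathcal U$ and all special neighbors of $X$ are neighbors of $Y$,
then $Y=X$. The trace case with $c=1/n$ is an exception: there we can
take $\mathcal U=\Omega$, and the conclusion is $Y\in\{X,I/n\}$.
\end{lemma}

\begin{proof}
Let $L_X$ be indefinite. Its null vectors $q$ with $L_Xq\neq0$ are
dense in the null cone, and the form is indefinite on
$\operatorname{span}(q,L_Xq)$. So all pure neighbors of $X$ are limits
of special ones, and $L_Y=\lambda L_X$ by \eqref{E:prop}.

In the Bures case let $\mathcal U$ consist of all such $X$. Let $K$ be a
plane on which $L_X$ is indefinite. The zeros of the affine function
$s(X,\cdot)-c$ on the hemisphere $S(K)$ form a spherical cap which spans
a hyperplane. Hence $s(Y,\cdot)-c=\lambda(s(X,\cdot)-c)$ on $S(K)$, and
\eqref{E:qubit} gives $\det Y_K=\lambda^2\det X_K$. Expanding, we get
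\[
(1-\lambda)\bigl(c(1+\lambda)+\lambda\tr(L_X)_K\bigr)=0 .
\]
As $n\geq3$, the number $\tr(L_X)_K$ is not constant on the open set of
these planes. So the second factor cannot vanish identically, and
$\lambda=1$.

In the trace case let $l_i$ be the eigenvalues of $L_X$, and put
$h(t)=\sum_i(1-tl_i)^{-1}$. Both $1$ and $\lambda$ solve $h(t)=1+nr$.
Both lie in the interval on which all terms of this sum belong to
$[r,1+r]$. If $c=1/n$, then $L_X$ is indefinite for every $X\in\Omega$,
and $0$ is a solution too. By strict convexity $\lambda\in\{0,1\}$,
which is the assertion. If $c\neq1/n$, let $\mathcal U$ consist of the
states with indefinite $L_X$ which are sufficiently close to
$\operatorname{diag}(c,\frac r{n-1},\dots,\frac r{n-1})$. For these,
one $l_i$ is very small, and the others have a common sign and are
bounded away from zero. So $h'(t)=\sum_il_i(1-tl_i)^{-2}$ has no zero on
our interval, and $\lambda=1$.
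\end{proof}

\begin{lemma}\label{L:homeo}
The map $\phi$ restricts to a homeomorphism of $\Omega$ onto itself,
and $\phi(\Omega^\circ)=\Omega^\circ$.
\end{lemma}

\begin{proof}
Let $X_k\to X\in\Omega$ and $\phi(X_k)\to\phi(Y)$. As $S$ is compact,
continuity at $X$ amounts to showing that $Y=X$. If a connected set
$\cM$ crosses $\Sigma(X)$, it meets $\Sigma(X_k)$ for large $k$. Since
$\phi(\cM^\cl)=\phi(\cM)^\cl$ is compact, it follows that $\cM^\cl$
meets $\Sigma(Y)$. We use this to show that every special neighbor of
$X$ is a neighbor of $Y$.

In the Bures case let $B$ be special, with range $K$. For small
$\epsilon>0$ with $r-\epsilon\neq c$, let
$\mathcal A=\{A\in S:A_K=(c+\epsilon)B_K\}$. If $C\in\mathcal A^\sharp$,
then $\ip{Wv}{v}=0$ for all $v$ in the range of $C$ and all traceless
self-adjoint $W$ with $W_K=0$. So either $C$ is supported in $K$, or
$n=3$ and $C$ is the projection onto $K^\perp$. The latter gives
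$s(C,A)=r-\epsilon\neq c$ and is impossible. Thus
\[
\cM=\mathcal A^\sharp=\{C\in S(K):s(C,B)=c/(c+\epsilon)\}
\]
is a small round sphere about $B$ in the hemisphere. It crosses
$\Sigma(X)$ and equals $\cM^\cl$. Letting $\epsilon\to0$ gives
$B\in\Sigma(Y)$.

In the trace case we use circles of pure states, which are also central
in \cite{GM}. Let $Q=P_q$ be special, with $\|q\|=1$. Put
$q'=L_Xq/\|L_Xq\|$, and choose $q''$ so that $q,q',q''$ are orthonormal.
For small $\epsilon$ the circle
$\cM_\epsilon=\{P_{q+\epsilon zq'}:|z|=1\}$ crosses $\Sigma(X)$. Pick
$C_\epsilon\in\cM_\epsilon^\cl\cap\Sigma(Y)$, and let $C$ be a cluster
point as $\epsilon\to0$. We show that $C=Q$.

The trace of $(I-L)^{-1}-rI$ has positive derivative in the direction
$P_{q''}$. So if $A$ is an invertible state, any small perturbation of
$L_A$ can be corrected by a small multiple of $P_{q''}$ to become
$L_{A'}$ for a state $A'$ near $A$. Suppose that $L_Aq\perp q,q'$. The
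perturbation $-\epsilon^2\ip{L_Aq'}{q'}Q$ then yields, by \eqref{E:L},
states in $\cM_\epsilon^\sharp$ which tend to $A$. Thus every such $A$
is a common neighbor of $C$ and $Q$. These $A$ include the invertible
elements of $\mathcal C_Q$. They also include states not commuting with
$Q$, obtained from those by perturbing the $(q,q'')$ entry of $L_A$.

By Lemma~\ref{L:uniq}(a), either $C=Q$ or $\tr QC=1-2r$. In the second
case, for any common neighbor $A$ of $Q$ and $C$, the numbers
$\tr Q(Q-A)$ and $\tr Q(A-C)$ are at most $r$ and add up to $2r$. So $Q$
is optimal for $Q-A$ and commutes with $A$, a contradiction.

Lemma~\ref{L:seed} now shows that $\phi$ is continuous on $\mathcal U$,
once we exclude $Y=I/n$ in the exceptional case. In that case take
$B\in\Sigma(X)\cap\Omega^\circ$ and $B_k\in\Sigma(X_k)$ with $B_k\to B$.
A subsequence of $\phi(B_k)$ tends to $\phi(B)$ or to $\phi(I/n)$. So $Y$
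has an invertible neighbor, and $Y\neq I/n$ by \eqref{E:out}.

Next, suppose that $\phi$ is continuous near an invertible neighbor $B$
of $X$. Every $B'\in\Sigma(X)$ near $B$ is a limit of neighbors of
$X_k$, so $B'\in\Sigma(Y)$. Then $Y=X$ by Lemma~\ref{L:uniq}(b). By
Lemma~\ref{L:spread}, $\phi$ is continuous on $\Omega$.

For $X\in\Omega$, the map $\phi$ sends the nonempty manifold
$\Sigma(X)\cap\Omega^\circ$ continuously and injectively into
$\Sigma(\phi(X))$. Its dimension $n^2-2$ exceeds the dimension $2n-2$ of
the pure states, so $\phi(X)\in\Omega$ by \eqref{E:out}. All this
applies to $\phi^{-1}$ as well. The last assertion follows from
invariance of domain.
\end{proof}

It remains to recognize the pure states. In the spirit of stratified
Morse theory, we look at the points where a sphere is tangent to the
set of states of a given rank.

\begin{lemma}\label{L:pure}
The map $\phi$ sends pure states to pure states.
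\end{lemma}

\begin{proof}
Let $A$ be a singular state and $B\in\Sigma(A)\cap\Omega^\circ$. Call
$B$ \emph{critical} for $A$ if the local homology
$H_*(\Sigma(B),\Sigma(B)\setminus\{A\})$ is nonzero. By
Lemma~\ref{L:homeo}, $\phi$ preserves this relation.

\emph{Step 1. If $B$ is critical for $A$, and $E$ is the range
projection of $A$, then $B$ commutes with $E$ and $\tr EB=c$. Moreover,
$EB=cA$ in the Bures case and $EB\leq A$ in the trace case.}

Every operator $R$ defines a flow
$C\mapsto e^{tR}Ce^{tR^*}/\tr e^{tR}Ce^{tR^*}$ on $S$. Suppose that
$s(\cdot,B)$ is strictly increasing along its orbits in a neighborhood
of $A$, or strictly decreasing there. Then the flow identifies a
neighborhood of $(A,0)$ in $\Sigma(B)\times\mathbb R$ with a
neighborhood of $A$ in $S$. The local homology of a convex body at a
boundary point vanishes, so $B$ is not critical. Hence for critical $B$
there is no such $R$.

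In the Bures case, $F(gCg^*,B)=F(C,g^*Bg)$ for invertible $g$. So the
derivative of $F(\cdot,B)$ along the flow at $C$ is
\[
\operatorname{Re}\tr R\bigl(G_CB-F(C,B)C\bigr),
\]
which is continuous in $C$. Therefore $G_AB=\sqrt c\,A$. It follows that
$G_A$ commutes with $B$ and that $A=G_ABG_A=\sqrt c\,AG_A$. Hence
$G_A=E/\sqrt c$, and the claim follows.

In the trace case, the derivative of $\tr M(C-B)$ along the flow is
\[
2\operatorname{Re}\tr R\bigl(CM-(\tr CM)C\bigr).
\]
The operators $M$ optimal for $A-B$ form a compact convex set. If none
of them satisfied $AM=(\tr AM)A$, separation would give an $R$ making
this derivative positive at $A$ for all of them. By compactness it would
stay positive for $C$ near $A$ and $M$ optimal for $C-B$. Then
$\tr(C-B)_+$ would increase strictly along the flow near $A$. So some
optimal $M$ satisfies $AM=\mu A$.

An eigenvector $v$ of $A-B$ with positive eigenvalue has $Mv=v$ and
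$Av\neq0$, so $\mu=1$. The negative spectral projection $N$ of $A-B$ has
$MN=0$, so $AN=0$ and $N$ commutes with $B$. On the range of $N^\perp$ we
have $A\geq B>0$. Hence $N^\perp=E$, $EB\leq A$ and $\tr NB=r$.

\emph{Step 2. Let $P=P_p$ be pure. Let $\mathcal O$ be the nonempty
relatively open subset of $\mathcal C_P$ consisting of the
$B\in\Omega^\circ$ for which $c$ is a simple eigenvalue. Then every
$B\in\mathcal O$ is critical for $P$.}

Take $\|p\|=1$. By the Schur complement decomposition, the states near
$P$ are
\[
(1-t)P_{p+w}+tZ\qquad(w\perp p,\ Z\in S(p^\perp)),
\]
with $w$ and $t\geq0$ small, and $(w,tZ)$ are continuous coordinates.
Write $B=cP+rZ_0$, where $Z_0$ is invertible on $p^\perp$. For $w=0$ and
small $t>0$, the value of $s(\cdot,B)$ is
$\bigl(\sqrt{c(1-t)}+\sqrt{rt}\,F(Z,Z_0)\bigr)^2$ in the Bures case and
$c+t$ in the trace case. So we can fix $t_0>0$, and then $\epsilon>0$,
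such that $s(\cdot,B)>c$ for $t=t_0$, $\|w\|\leq\epsilon$ and all $Z$.

Since $L_Bp=0$, the sign of $s(\cdot,B)-c$ at $t=0$ is that of
$\ip{L_Bw}{w}$. By concavity in $t$, the equation $s=c$ has a solution
$t\in[0,t_0]$ exactly when $w$ belongs to
\[
\Gamma=\{w\perp p:\|w\|\leq\epsilon,\ \ip{L_Bw}{w}\leq0\}.
\]
This solution is unique, hence continuous in $(w,Z)$, and it is zero
exactly when $\ip{L_Bw}{w}=0$. So a neighborhood of $P$ in $\Sigma(B)$
is the quotient of $\Gamma\times S(p^\perp)$ which collapses the second
factor over each null vector $w$. The only point over $w=0$ is $P$.
Contracting $S(p^\perp)$ to a point shows that the local homology at $P$
is $H_*(\Gamma,\Gamma\setminus\{0\})$.

The form of $L_B$ on $p^\perp$ is nondegenerate, and its negative
subspace is nonzero because $B\in\Omega$. So $\Gamma\setminus\{0\}$ is
homotopy equivalent to the unit sphere of that subspace, while $\Gamma$
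is contractible. The local homology is therefore nonzero.

\emph{Step 3.} The state $A=\phi(P)$ is singular. Let $k$ be its rank
and $E$ its range projection. By the first two steps, $\phi$ maps
$\mathcal O$ continuously and injectively into an affine space of
dimension $(n-k)^2-1$ in the Bures case and $k^2+(n-k)^2-2$ in the trace
case. As $\mathcal O$ has dimension $(n-1)^2-1$, either $k=1$, or we are
in the trace case and $k=n-1$.

In the latter case the dimensions agree, so $\phi(\mathcal O)$ is open in
that affine space. For some $\epsilon>0$ it therefore has a nonempty open
subset on which $A-EB\geq\epsilon E$. Every state near $A$ with range
projection $E$ is a neighbor of all $B$ in this subset. As $k\geq2$,
applying $\phi^{-1}$ gives states $X\neq P$, arbitrarily close to $P$,
for which $\Sigma(X)$ contains a nonempty open subset of $\mathcal C_P$.
This contradicts Lemma~\ref{L:uniq}(a).
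\end{proof}

We can now prove the last two theorems together.

\begin{proof}[Proof of Theorems~\ref{T:3} and \ref{T:4}]
A bijection of the form \eqref{E:fin} satisfies \eqref{E:eq} by
\eqref{E:out}.

Conversely, by Lemma~\ref{L:pure} for $\phi$ and $\phi^{-1}$ and by the
Geh\'er--Mori theorem, we may assume that $\phi$ fixes all pure states.
We first show that it fixes a nonempty open subset of $\Omega$
pointwise. In the trace case this follows from Lemma~\ref{L:seed} and
$\phi(\Omega)=\Omega$. In the Bures case \eqref{E:prop} gives
\[
\phi(X)-cI=\lambda(X-cI)
\]
whenever $X-cI$ is indefinite. If $c\neq1/n$, taking traces gives
$\lambda=1$. If $c=1/n$, it follows that $\phi$ sends each singular
state $X$ either to itself or to the other end of the chord through $X$
and $I/n$. These alternatives define disjoint closed subsets of the
connected set of singular states, and pure states satisfy the first. So
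$\phi$ fixes all singular states, and by Lemma~\ref{L:seed} it fixes
every point of $\mathcal U$.

If $\phi$ is the identity near an invertible neighbor of $X$, then
$\phi(X)=X$ by Lemma~\ref{L:uniq}(b). Hence Lemma~\ref{L:spread} shows
that $\phi$ is the identity on $\Omega$. Finally, for $A\notin\Omega$ the
states $A$ and $\phi(A)$ have the same pure neighbors, and \eqref{E:out}
gives the second line of \eqref{E:fin}.
\end{proof}

\begin{thebibliography}{13}

\bibitem{MT}
Moln\'ar L and Timmermann W 2003
{\it J. Phys. A: Math. Gen.} \textbf{36} 267--273

\bibitem{Mor}
Mori M 2018
{\it J. Math. Anal. Appl.} \textbf{466} 1281--1298

\bibitem{Loo}
Looi S 2026
Stability of isometries of quantum states, arXiv:2609.37133

\bibitem{Uhn}
Uhlhorn U 1963
{\it Ark. Fysik} \textbf{23} 307--340

\bibitem{LPS}
Li C-K, Plevnik L and \v Semrl P 2012
{\it Oper. Matrices} \textbf{6} 433--464

\bibitem{Geh}
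Geh\'er G P 2020
{\it Int. Math. Res. Not.} 2205--2240

\bibitem{GM}
Geh\'er G P and Mori M 2021
The structure of maps on the space of all quantum pure states that
preserve a fixed quantum angle, arXiv:2102.05780

\bibitem{BQ}
Beckman F S and Quarles D A 1953
{\it Proc. Amer. Math. Soc.} \textbf{4} 810--815

\bibitem{MR}
Mielnik B and Rassias Th M 1992
{\it Proc. Amer. Math. Soc.} \textbf{116} 1115--1118

\bibitem{Alb}
Alberti P M 1983
{\it Lett. Math. Phys.} \textbf{7} 25--32

\bibitem{Uhl}
Uhlmann A 1976
{\it Rep. Math. Phys.} \textbf{9} 273--279

\bibitem{BJL}
Bhatia R, Jain T and Lim Y 2019
{\it Expo. Math.} \textbf{37} 165--191

\bibitem{Hub}
H\"ubner M 1992
{\it Phys. Lett. A} \textbf{163} 239--242

\end{thebibliography}
\end{document}
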